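\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\opn}{\operatorname}
\newcommand{\mfrak}[1]{\mathfrak{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\a}{\mfrak{a}}
\renewcommand{\b}{\mfrak{b}}
\newcommand{\e}{\mfrak{e}}
\newcommand{\m}{\mfrak{m}}
\newcommand{\p}{\mfrak{p}}
\newcommand{\q}{\mfrak{q}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\mrm{R}\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\id}{\opn{id}}
\newcommand{\Dbf}{\mrm{D}^{\mrm{b}}_{\mrm{f}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hbt}{\mathbin{\widehat{\boxtimes}}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hI}{\widehat{I}}

\numberwithin{equation}{section}

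\begin{document}

\title{Tensor products of dualizing complexes via residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul proved that the box product of dualizing complexes on two schemes over a field is dualizing whenever the product scheme is locally noetherian of finite Krull dimension, and that the same holds for formal schemes after derived completion or derived torsion. We give a short proof of both results, using the K\"unneth formula, the Artin--Rees lemma and the residue field test for dualizing complexes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

All rings are commutative and nonzero, $\k$ is a field, and an unadorned $\otimes$ is taken over $\k$. A finite module is a finitely generated one. For a noetherian ring $A$, we write $\Dbf(A)$ for the derived category of complexes with bounded finite cohomology, and we represent its objects by bounded complexes of finite modules. Free resolutions are bounded above and have terms of finite rank. We write $\id$ for injective dimension, $\Ext^*$ for the graded module $\bigoplus_n\Ext^n$, and $\kappa(\p)$ for the residue field at a prime $\p$. A complex $R\in\Dbf(A)$ is \emph{dualizing} if $\id R<\infty$ and the homothety map $A\to\RHom_A(R,R)$ is an isomorphism.

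Let $A$ and $B$ be noetherian $\k$-algebras with dualizing complexes $R_A$ and $R_B$. Shaul showed in \cite[Theorem 1.6]{Sh1} that $R_A\otimes R_B$ is dualizing if $A\otimes B$ is noetherian of finite Krull dimension. His main result, \cite[Theorem 2.9]{Sh1}, extends this to adic rings and their completed tensor product. The proof presents $A$ and $B$ as quotients of Gorenstein rings by means of Kawasaki's Macaulayfication theorem \cite{Ka}, and descends to the quotients through DG-algebra resolutions. The adic case is then reduced to the ordinary one using weak proregularity, Greenlees--May duality and a cofiniteness theorem. The proof in this note uses none of these tools.

Section 1 treats ordinary schemes. Given a maximal ideal of $A\otimes B$ lying over $\p$ and $\q$, we compute $\Ext^*(A/\p\otimes B/\q,R_A\otimes R_B)$ by the K\"unneth formula. After localization it is a single copy of a local ring of $\kappa(\p)\otimes\kappa(\q)$. That ring is Gorenstein, and Theorem \ref{thm:ordinary} follows. A complex with only one cohomology module is determined by that module, so the linearity problem that required DG-algebras in \cite{Sh1} does not arise.

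Section 2 treats formal schemes. Here $A\otimes B$ need not be noetherian, and its completion need not be flat over it \cite{Ye}. However, the completed tensor product of finite modules is exact in each variable. This is enough to repeat the computation of Section 1, and also to identify the derived completion and the derived torsion of $R_A\otimes R_B$. The outcome is Theorem \ref{thm:adic}. As a supplement, we show that in the affine case the assumption on Krull dimension is automatic.

Several of the ingredients have appeared before. Reduction to $\kappa(\p)\otimes\kappa(\q)$ is the method of Tousi and Yassemi \cite{TY} for Gorenstein rings, and it rests on a result of Sharp \cite{Sp} that we reprove. Taba\^a \cite{Ta} uses fibres in a similar way for certain completed tensor products. The K\"unneth formula for $\Ext$ is used in \cite{YZ,Sh1}, and Rahimi \cite{Ra} applies it to Gorenstein modules. The exactness of completed tensor products goes back to Serre \cite[Chapter V]{Se}. Of the work that followed \cite{Sh1}, the closest is \cite[Section 3]{Sh2}, which computes derived torsion over the completion using weak proregularity and DG-algebras. Proposition \ref{prop:derived} borrows from it the idea of comparing the torsion parts of injective resolutions, and from \cite{Sh1} the test modules $A/\a^n\otimes B/\b^n$. Finally, Lyu \cite{Ly} proved that an adic noetherian ring has a dualizing complex if its quotient by an ideal of definition has one. This reduces the existence assertion in the adic theorem to the ordinary theorem; we do not use it.

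\section{Products of ordinary schemes}

We use the following standard facts. For (1) see \cite[Sections V.2 and V.7]{RD}, and for (2) see \cite[Proposition V.3.4]{RD} and \cite[Proposition 5.5]{AF}.

\begin{prop}\label{prop:facts}
Let $A$ be a noetherian ring, and let $R\in\Dbf(A)$.
\begin{enumerate}
\item If $R$ is dualizing, then $R_{\p}$ is dualizing over $A_{\p}$ for every prime $\p$, the biduality map $M\to\RHom_A(\RHom_A(M,R),R)$ is an isomorphism for every finite module $M$, and $\dim A\le \id R-\inf\{n\mid \mrm{H}^n(R)\neq0\}$.
\item If $A$ is local with residue field $\kappa$, then $R$ is dualizing if and only if $\Ext^*_A(\kappa,R)$ is one-dimensional over $\kappa$. In that case this vector space lies in degree $\id R$.
\end{enumerate}
\end{prop}

Recall also from \cite[\S\S18, 21, 23]{Ma} three facts on Gorenstein rings. If $G$ is Gorenstein local with residue field $\kappa$, then $\Ext^*_G(\kappa,G)$ is one-dimensional and lies in degree $\dim G$. The quotient of a regular ring by a regular sequence is Gorenstein. A flat local map of noetherian local rings with Gorenstein source and Gorenstein closed fibre has Gorenstein target.

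The next lemma is due to Sharp \cite{Sp}; see also \cite{TY}.

\begin{lem}\label{lem:fields}
Let $K$ and $L$ be field extensions of $\k$. If $K\otimes L$ is noetherian, then it is Gorenstein.
\end{lem}
\begin{proof}
Suppose first that $K$ is a finitely generated extension. Then $K$ is the residue field of a local ring $S$ of a polynomial ring over $\k$. The ring $S\otimes L$ is flat over $S$, and it is regular, being a localization of a polynomial ring over $L$. A regular system of parameters of $S$ is therefore a regular sequence in $S\otimes L$, and the quotient $K\otimes L$ is Gorenstein.

In general, let $P$ be a prime of $G=K\otimes L$. Choose a finitely generated subextension $K_0\subseteq K$ such that $G_0=K_0\otimes L$ contains generators of $P$. The local map $(G_0)_{P\cap G_0}\to G_P$ is flat, its source is Gorenstein, and its closed fibre is a field. Hence $G_P$ is Gorenstein.
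\end{proof}

The following criterion serves for both ordinary and completed tensor products.

\begin{lem}\label{lem:criterion}
Let $A,B$ be noetherian $\k$-algebras with dualizing complexes $R_A,R_B$. Let $E$ be a noetherian $A\otimes B$-algebra, let $D\in\Dbf(E)$, and let $d$ be an integer. Suppose that for every maximal ideal $\m\subseteq E$, with preimages $\p\subseteq A$ and $\q\subseteq B$, the ring $G=A/\p\otimes B/\q$ has the following properties.
\begin{enumerate}
\item[(a)] The map $G\to E/(\p E+\q E)$ is bijective, and $\dim G\le d$.
\item[(b)] There is an isomorphism of graded $G$-modules
\[
\Ext^*_E(G,D)\cong\Ext^*_A(A/\p,R_A)\otimes\Ext^*_B(B/\q,R_B).
\]
\end{enumerate}
Then $D$ is dualizing over $E$, and $\id D\le\id R_A+\id R_B+d$.
\end{lem}
\begin{proof}
Fix $\m$, and put $\kappa=E/\m$. The ring $\kappa(\p)\otimes\kappa(\q)$ is a localization of $G$, so it is noetherian by (a). Since $A\setminus\p$ and $B\setminus\q$ map outside $\m$, one of its local rings is $G_{\m}$. Thus $G_{\m}$ is Gorenstein by Lemma \ref{lem:fields}.

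By Proposition \ref{prop:facts}, the graded module $\Ext^*_A(A/\p,R_A)_{\p}$ is a copy of $\kappa(\p)$ in some degree $i\le\id R_A$. Likewise $\Ext^*_B(B/\q,R_B)_{\q}$ is a copy of $\kappa(\q)$ in some degree $j\le\id R_B$. Localizing (b) at $\m$, we see that the complex of $G_{\m}$-modules $\RHom_{E_{\m}}(G_{\m},D_{\m})$ has just one nonzero cohomology module, namely $G_{\m}$ in degree $i+j$. It is therefore isomorphic to $G_{\m}[-i-j]$ in the derived category of $G_{\m}$. By adjunction,
\begin{align*}
\RHom_{E_{\m}}(\kappa,D_{\m})
&\cong\RHom_{G_{\m}}\bigl(\kappa,\RHom_{E_{\m}}(G_{\m},D_{\m})\bigr)\\
&\cong\RHom_{G_{\m}}(\kappa,G_{\m})[-i-j]\cong\kappa[-i-j-\dim G_{\m}].
\end{align*}
By Proposition \ref{prop:facts}(2), $D_{\m}$ is dualizing, of injective dimension at most $\id R_A+\id R_B+d$.

For $M\in\Dbf(E)$, the formation of $\Ext^*_E(M,D)$ commutes with localization. Taking for $M$ a finite module gives the bound on $\id D$. Taking $M=D$ shows that the homothety map is an isomorphism.
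\end{proof}

To verify (b), let $F\to M$ and $F'\to N$ be free resolutions of finite modules over $A$ and $B$, and let $R$ and $S$ be bounded complexes over $A$ and $B$. The natural map
\begin{equation}\label{eq:hom}
\Hom_A(F,R)\otimes\Hom_B(F',S)\longrightarrow\Hom_{A\otimes B}(F\otimes F',R\otimes S)
\end{equation}
is an isomorphism of complexes. Indeed, each degree involves only finitely many terms of $F$ and $F'$, and these are free of finite rank.

\begin{thm}\label{thm:ordinary}
Let $A,B$ be noetherian $\k$-algebras with dualizing complexes $R_A,R_B$, and put $C=A\otimes B$. Then $C$ admits a dualizing complex exactly when it is noetherian of finite Krull dimension. When it does, $R_A\otimes R_B$ is dualizing over $C$, of injective dimension at most $\id R_A+\id R_B+\dim C$.
\end{thm}
\begin{proof}
Necessity follows from the definition and Proposition \ref{prop:facts}(1). For the converse, apply Lemma \ref{lem:criterion} with $E=C$, $D=R_A\otimes R_B$ and $d=\dim C$. Condition (a) is clear. Over a field, cohomology commutes with tensor products. So if $F$ and $F'$ resolve $A/\p$ and $B/\q$, then $F\otimes F'$ resolves $G$, and taking cohomology in \eqref{eq:hom} gives (b).
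\end{proof}

On a locally noetherian scheme, a complex with bounded coherent cohomology is dualizing if and only if it is dualizing on the members of an affine open cover, with a common bound on the injective dimensions \cite[Sections II.7 and V.2]{RD}. The theorem supplies such a bound, and we obtain the global statement.

\begin{cor}
Let $R_X$ and $R_Y$ be dualizing complexes on locally noetherian $\k$-schemes $X$ and $Y$. Then $R_X\boxtimes_{\k}R_Y$ is dualizing exactly when $X\times_{\k}Y$ is locally noetherian of finite Krull dimension.
\end{cor}

\section{Products of formal schemes}

In this section $A$ and $B$ are noetherian $\k$-algebras, complete with respect to ideals $\a$ and $\b$. We put
\[
C=A\otimes B,\qquad I=\a C+\b C,\qquad I_n=\a^nC+\b^nC,\qquad C_n=C/I_n=A/\a^n\otimes B/\b^n.
\]
Since $I^{2n}\subseteq I_n\subseteq I^n$, the $I$-adic completion of $C$ is $\hC=\varprojlim C_n$, and the completion and torsion functors are
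\[
\Lambda_I=\varprojlim\,(C_n\otimes_C-),\qquad \Gamma_I=\varinjlim\Hom_C(C_n,-).
\]
Both take $C$-modules to $\hC$-modules. Following \cite{Sh1}, we denote their derived functors, with values in the derived category of $\hC$, by $\mrm{L}\widehat{\Lambda}_I$ and $\mrm{R}\widehat{\Gamma}_I$. On a bounded complex they are computed by a bounded above flat resolution and by a bounded below injective resolution over $C$, respectively. We set $\hI=I\hC$.

We also keep the terminology of \cite[Section 2.3]{Sh1}, which comes from \cite[Section 2.5]{AJL}. Let $E$ be a noetherian ring, complete with respect to an ideal $\e$. A \emph{c-dualizing} complex is a dualizing complex over the ring $E$. A complex $T$ is \emph{t-dualizing} if $\id T<\infty$, the homothety map $E\to\RHom_E(T,T)$ is an isomorphism, and $T\cong\mrm{R}\Gamma_{\e}(D)$ for some $D\in\Dbf(E)$.

\subsection{A completed K\"unneth formula}

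For a finite $A$-module $M$ and a finite $B$-module $N$, let
\[
M\hot N=\Lambda_I(M\otimes N)=\varprojlim\,(M/\a^nM\otimes N/\b^nN).
\]
We extend $\hot$ to complexes by totalization. We call $M$ (or $N$) \emph{discrete} if a power of $\a$ (or $\b$) kills it. If both are discrete, then $M\hot N=M\otimes N$.

\begin{lem}\label{lem:exact}
\leavevmode
\begin{enumerate}
\item On finite modules, $\hot$ is exact in each variable, and the natural map $\hC\otimes_C(M\otimes N)\to M\hot N$ is bijective.
\item Let $X$ and $Y$ be complexes of finite modules over $A$ and $B$, both bounded above or both bounded below. Then the product of cocycles induces an isomorphism $\mrm{H}(X)\hot\mrm{H}(Y)\cong\mrm{H}(X\hot Y)$. In particular, if all cohomology modules of $X$ and $Y$ are discrete, then $X\otimes Y\to X\hot Y$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An exact sequence $0\to M'\to M\to M''\to0$ of finite modules gives exact sequences
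\[
0\to M'/(M'\cap\a^nM)\to M/\a^nM\to M''/\a^nM''\to0.
\]
They stay exact after tensoring over $\k$ with $N/\b^nN$. They stay exact in the inverse limit too, because the transition maps are surjective. By the Artin--Rees lemma there is a $c$ with $\a^nM'\subseteq M'\cap\a^nM\subseteq\a^{n-c}M'$ for all $n\ge c$, so the limit on the left is $M'\hot N$. The other variable is symmetric. The natural map is thus a map between functors that are right exact in each variable. It is bijective for $(M,N)=(A,B)$, and hence in general, by taking finite presentations.

(2) The usual proof of the K\"unneth formula uses only this exactness. Let $Z$ and $W$ be the cocycles and coboundaries of $X$, with zero differential. The sequence
\[
0\to Z\hot Y\to X\hot Y\to W[1]\hot Y\to0
\]
is exact. Its connecting map is, up to sign, the map $W\hot\mrm{H}(Y)\to Z\hot\mrm{H}(Y)$ induced by inclusion, which is injective with cokernel $\mrm{H}(X)\hot\mrm{H}(Y)$. The last assertion follows by comparing with the K\"unneth formula over $\k$.
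\end{proof}

If $\a'\subseteq A$ and $\b'\subseteq B$ are ideals containing powers of $\a$ and $\b$, then part (1) gives
\begin{equation}\label{eq:quotient}
\hC/(\a'\hC+\b'\hC)=A/\a'\otimes B/\b'.
\end{equation}
In particular $\hC/I_n\hC=C_n$, so $\hC$ is $\hI$-adically complete. It also follows that an $I$-torsion $C$-module has a unique compatible $\hC$-module structure, and that $C$-linear maps between such modules are $\hC$-linear.

\begin{lem}\label{lem:ext}
Let $R\in\Dbf(A)$ and $S\in\Dbf(B)$. Let $F\to M$ and $F'\to N$ be free resolutions of finite discrete modules over $A$ and $B$, and put $P=F\otimes F'$. Then:
\begin{enumerate}
\item $\hC\otimes_CP$ is a free resolution of $M\otimes N$ over $\hC$;
\item $\Hom_C(P,R\otimes S)\to\Hom_C(P,R\hot S)$ is a quasi-isomorphism;
\item $\Ext^*_{\hC}(M\otimes N,R\hot S)\cong\Ext^*_A(M,R)\otimes\Ext^*_B(N,S)$ as graded $C$-modules.
\end{enumerate}
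\end{lem}
\begin{proof}
For (1), apply Lemma \ref{lem:exact} to $F$ and $F'$. For (2), put $X=\Hom_A(F,R)$ and $Y=\Hom_B(F',S)$. These are bounded below complexes of finite modules with discrete cohomology modules. As the terms of $P$ are free of finite rank, \eqref{eq:hom} and Lemma \ref{lem:exact}(1) identify the map in (2) with $X\otimes Y\to\hC\otimes_C(X\otimes Y)=X\hot Y$. This is a quasi-isomorphism by Lemma \ref{lem:exact}(2). By (1), its target $\Hom_{\hC}(\hC\otimes_CP,R\hot S)$ computes the left side of (3), while its source computes the right side.
\end{proof}

\subsection{Derived completion and derived torsion of a box product}

Both derived functors can now be expressed through the complex $R\hot S$.

\begin{prop}\label{prop:derived}
For $R\in\Dbf(A)$ and $S\in\Dbf(B)$ there are isomorphisms
\[
\mrm{L}\widehat{\Lambda}_I(R\otimes S)\cong R\hot S,\qquad
\mrm{R}\widehat{\Gamma}_I(R\otimes S)\cong\mrm{R}\Gamma_{\hI}(R\hot S)
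\]
in the derived category of $\hC$.
\end{prop}
\begin{proof}
Let $F\to R$ and $F'\to S$ be free resolutions. Then $F\otimes F'$ is a free resolution of $R\otimes S$. Its completion $F\hot F'$ maps quasi-isomorphically to $R\hot S$ by Lemma \ref{lem:exact}(2). This is the first isomorphism.

For the second, choose bounded below injective resolutions $R\otimes S\to J$ over $C$, then $R\hot S\to J'$ over $\hC$, and finally $J'\to J''$ over $C$. The composite $R\otimes S\to R\hot S\to J''$ factors through $J$ up to homotopy. We obtain maps
\[
\Gamma_I(J)\longrightarrow\Gamma_I(J'')\longleftarrow\Gamma_I(J'),
\]
which are $\hC$-linear because the complexes are $I$-torsion. The outer terms are the two complexes to be compared. Since direct limits are exact, it suffices to show that $\Hom_C(C_n,-)$ takes $J\to J''$ and $J'\to J''$ to quasi-isomorphisms.

Let $P\to C_n$ be the resolution of Lemma \ref{lem:ext} for $M=A/\a^n$ and $N=B/\b^n$. The map $\Hom_C(C_n,V)\to\Hom_C(P,V)$ is a quasi-isomorphism for $V=J$ and $V=J''$, by injectivity. It is one for $V=J'$ as well, since it is then obtained by applying $\Hom_{\hC}(-,J')$ to the quasi-isomorphism $\hC\otimes_CP\to C_n$ of Lemma \ref{lem:ext}(1). So we may replace $\Hom_C(C_n,-)$ by $\Hom_C(P,-)$, which preserves quasi-isomorphisms. This settles the claim for $J'\to J''$, and reduces the claim for $J\to J''$ to Lemma \ref{lem:ext}(2).
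\end{proof}

\subsection{Dualizing complexes over the completed tensor product}

The passage from c-dualizing to t-dualizing complexes over a noetherian ring is known \cite[Section 2.5]{AJL}. Here is a direct argument.

\begin{lem}\label{lem:c-to-t}
Let $E$ be a noetherian $\e$-adically complete ring with a dualizing complex $D$. Then $\mrm{R}\Gamma_{\e}(D)$ is t-dualizing, of injective dimension at most $\id D$.
\end{lem}
\begin{proof}
Let $J$ be a bounded injective resolution of $D$ ending in degree $\id D$, and put $T=\Gamma_{\e}(J)$. Over a noetherian ring $\Gamma_{\e}$ preserves injective modules \cite[Lemma III.3.2]{Ha}, so only the homothety map needs checking. The map
\[
E\to\Hom_E(T,T)=\Hom_E(T,J)=\varprojlim\Hom_E(\Hom_E(E/\e^n,J),J)
\]
is the inverse limit of the biduality maps of the modules $E/\e^n$, which are quasi-isomorphisms. Both towers have degreewise surjective transition maps, the second because $J$ consists of injectives. Hence the limit is a quasi-isomorphism.
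\end{proof}

We can now prove \cite[Theorem 2.9]{Sh1}.

\begin{thm}\label{thm:adic}
Let $(A,\a)$ and $(B,\b)$ be adically complete noetherian $\k$-algebras with c-dualizing complexes $R_A$ and $R_B$. Then $\hC$ admits a dualizing complex exactly when it is noetherian of finite Krull dimension. When it does, $\mrm{L}\widehat{\Lambda}_I(R_A\otimes R_B)$ is c-dualizing and $\mrm{R}\widehat{\Gamma}_I(R_A\otimes R_B)$ is t-dualizing over $(\hC,\hI)$. Both have injective dimension at most $\id R_A+\id R_B+\dim C/I$.
\end{thm}
\begin{proof}
Necessity again follows from the definition and Proposition \ref{prop:facts}(1). For the converse, apply Lemma \ref{lem:criterion} with $E=\hC$, $D=R_A\hot R_B$ and $d=\dim C/I\le\dim\hC$. By Lemma \ref{lem:exact}(1), $D$ is a bounded complex of finite $\hC$-modules. Since $\hC$ is complete, each of its maximal ideals contains $\hI$, so the preimages $\p$ and $\q$ contain $\a$ and $\b$. Condition (a) then follows from \eqref{eq:quotient}, and condition (b) is Lemma \ref{lem:ext}(3). Thus $D$ is c-dualizing, and $\mrm{R}\Gamma_{\hI}(D)$ is t-dualizing by Lemma \ref{lem:c-to-t}, with the stated bounds. By Proposition \ref{prop:derived}, these are the two complexes in the statement.
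\end{proof}

On a locally noetherian formal scheme, a bounded complex is c-dualizing (or t-dualizing) when it comes from such complexes of modules on the members of an affine open cover, with a common bound on the injective dimensions. On a product $\mfrak{Z}=\mfrak{X}\times_{\k}\mfrak{Y}$ with projections $\pi_1,\pi_2$, completion is built into the structure sheaf, and the derived completed box product is $R\hbt S=\mrm{L}\pi_1^*R\otimes^{\mrm{L}}_{\mathcal{O}_{\mfrak{Z}}}\mrm{L}\pi_2^*S$.

\begin{cor}
Let $R_{\mfrak{X}}$ and $R_{\mfrak{Y}}$ be c-dualizing complexes on locally noetherian formal $\k$-schemes $\mfrak{X}$ and $\mfrak{Y}$. Then $R_{\mfrak{X}}\hbt R_{\mfrak{Y}}$ is c-dualizing exactly when $\mfrak{Z}$ is locally noetherian of finite Krull dimension, and its derived torsion is then t-dualizing.
\end{cor}
\begin{proof}
Necessity follows from the dimension bound in Proposition \ref{prop:facts}(1). Conversely, take affine open sets $\opn{Spf}A$ and $\opn{Spf}B$ on which the given complexes come from $R_A$ and $R_B$, with free resolutions $F$ and $F'$. On $\opn{Spf}\hC$, the complex $R_{\mfrak{X}}\hbt R_{\mfrak{Y}}$ comes from $F\hot F'\cong R_A\hot R_B$. Its derived torsion comes from $\mrm{R}\Gamma_{\hI}(R_A\hot R_B)$: as $\hC$ is noetherian, derived torsion of both sheaves and modules is the tensor product with the extended \v{C}ech complex on generators of $\hI$. So Theorem \ref{thm:adic} applies on each $\opn{Spf}\hC$. The bounds on cohomology and injective dimension are uniform, by Lemma \ref{lem:exact}(2) and the inequality $\dim C/I\le\dim\mfrak{Z}$.
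\end{proof}

We close with a supplement that was not used above. It shows that the condition on Krull dimension may be omitted from Theorem \ref{thm:adic}, and hence from its special case $\a=\b=0$, Theorem \ref{thm:ordinary}. The step concerning transcendence degrees is known; compare \cite{Va}.

\begin{prop}
If $A$ and $B$ have finite Krull dimension and $\hC$ is noetherian, then $\hC$ has finite Krull dimension.
\end{prop}
\begin{proof}
The ideal $\hI$ lies in the Jacobson radical, so $\dim\hC\le\dim C/I+r$ if $I$ has $r$ generators. We may therefore assume that $\a=\b=0$. Dividing by minimal primes, of which there are finitely many, we may also assume that $A$ and $B$ are domains, with fraction fields $K$ and $L$.

Suppose that $K$ and $L$ both have infinite transcendence degree over $\k$. Then the noetherian ring $K\otimes L$ is faithfully flat over a tensor product of rational function fields $\k(x_1,x_2,\dots)\otimes\k(y_1,y_2,\dots)$, which must be noetherian too. But its ideals $(x_1-y_1,\dots,x_n-y_n)$ increase strictly, as one sees by substituting $x_i$ for $y_i$ when $i\le n$. So one of the fields, say $K$, has finite transcendence degree $t$.

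By Noether normalization, $\dim(A_0\otimes B)\le t+\dim B$ for every finitely generated subalgebra $A_0\subseteq A$. A finite strict chain of primes in $A\otimes B$ contracts to a strict chain in some $A_0\otimes B$. Hence $\dim(A\otimes B)\le t+\dim B$.
\end{proof}

\end{document}
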